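\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ZP}{\mathrm{ZP}}

\begin{document}
\title[A B\'ezout inequality for optimal subvarieties]{A B\'ezout inequality for the Zilber-Pink conjecture in complex semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barroero and Dill reduced the Zilber-Pink conjecture for a complex abelian variety to its $\C/\Qb$-trace. We prove a quantitative form of this reduction for all semiabelian varieties. The bound is linear in the degree of the subvariety, and its constant is explicit and depends only on the dimension.

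In particular, suppose that an abelian variety of dimension $g$ has trace of dimension at most $1$ and that $V$ is cut out by sections of an ample, globally generated line bundle $L$. Then the optimal subvarieties of $V$ have total degree at most $c(g)\deg_LV$. This is best possible up to the value of $c(g)$.
\end{abstract}
\maketitle

\section{Introduction}

Unless another field is named, everything is defined over $\C$. Varieties are irreducible, subvarieties are Zariski closed, and ``subgroup'' means connected algebraic subgroup. Line bundles are written additively. The degree $\deg_L$ of a closed set is the sum of the degrees of the closures of its irreducible components.

Let $G$ be a semiabelian variety. Its special subvarieties are the translates of subgroups by torsion points. Each subvariety $W$ lies in a smallest special subvariety $\langle W\rangle$, and $\delta(W)=\dim\langle W\rangle-\dim W$ is its defect. Following Habegger and Pila \cite{HP}, we call a subvariety $W$ of a closed set $V$ optimal for $V$ if all strictly larger subvarieties of $V$ have strictly larger defect.

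The Zilber-Pink conjecture \cite{Zi,Pi,BMZ} predicts that $V$ has only finitely many optimal subvarieties. The case of defect $0$ is the Manin-Mumford conjecture. We write $\ZP(G,m,d)$ for the assertion that each subvariety of $G$ of dimension at most $m$ has finitely many optimal subvarieties of defect at most $d$.

The trace $T(G)$ is the largest subgroup of $G$ that can be defined over $\Qb$. For an abelian variety $A$, Barroero and Dill \cite[Theorem 1.5]{BD} proved that $\ZP(T(A),m,d)$ over $\Qb$ implies $\ZP(A,m,d)$. Dill and Ottolini \cite{DO} recently obtained a semiabelian analogue. It does not keep track of $d$, and it assumes the conjecture for the subquotients of $G^2$ that can be defined over $\Qb$. Proofs of the conjecture itself have been announced for abelian varieties over $\Qb$ \cite{O1} and, in effective form, for mixed Shimura varieties \cite{O2}. We know the latter work, and a similar announcement by Alp\"oge, only from the account in \cite{DO}. Our proofs use none of these results.

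This article concerns the number and the degrees of the optimal subvarieties, which the reductions in \cite{BD,DO} do not bound. Put
\[c(g)=(10g)^{200g^4}.\]
The simplest consequence of our main result is the following.

\begin{thm}\label{thm:bezout}
Let $A$ be an abelian variety of dimension $g\geq1$ with $\dim T(A)\leq 1$. Let $L$ be an ample, globally generated line bundle on $A$, and let $V$ be the common zero set of a family of sections of $L$. Then
\[\sum_{W\text{ optimal for }V}\deg_LW\ \leq\ c(g)\deg_LV.\]
\end{thm}

Suppose for instance that $L$ is very ample and that the subvariety $V$ is defined by equations of degree at most $D$; one can always take $D=\deg_LV$. Applying the theorem to $DL$ and using B\'ezout's inequality gives
\[\sum_WD^{\dim W}\deg_LW\leq c(g)D^{\dim V}\deg_LV\leq c(g)D^g\deg_LA.\]
We show in Section \ref{sec:cor} that the order of magnitude $D^g$ is attained in every $A$ of dimension at least $2$.

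To state the main result, we need the following definition.

\begin{defn}
A subvariety of $G$ is constant if it is the translate by a torsion point of a subvariety of $T(G)$ that is defined over $\Qb$. If $X$ is a variety and $f:X\to G$ has finite fibers, the defect of a subvariety $W\subset X$ is $\delta(W)=\dim\langle f(W)\rangle-\dim W$, and optimality in $X$ refers to this defect.
\end{defn}

We write $\pi_B:G\to G/B$ for the quotient by a subgroup $B$. For a subvariety $Z\subset X$, we write $Z_B$ for the closure of $\pi_B(f(Z))$.

\begin{thm}\label{thm:main}
Let $G$ be a semiabelian variety of dimension $g\geq1$. Let $\bar X$ be a smooth projective variety with a simple normal crossing divisor $\Delta$, put $X=\bar X\setminus\Delta$, and let $f:X\to G$ be a morphism with finite fibers. Let $L$ be an ample, globally generated line bundle on $\bar X$ such that $L-(K_{\bar X}+\Delta)$ is nef. Let $V$ be the common zero set in $X$ of a family of sections of $L$.

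Then there is a finite set $\mathcal Z$ of pairs $(Z,B)$, where $Z$ is a subvariety of $V$ and $B$ is a subgroup of $G$ with $Z_B$ constant, such that
\[\sum_{(Z,B)\in\mathcal Z}\deg_LZ\leq c(g)\deg_LV\]
and the following holds. For each $W$ that is optimal for $V$, there are a pair $(Z,B)\in\mathcal Z$ and a constant point $p\in Z_B$ such that
\begin{enumerate}
\item $W$ is an irreducible component of the fiber of $Z\to Z_B$ over $p$, and $\delta(p)\leq\delta(W)$;
\item some point above $p$ is optimal for the normalization of $Z_B$.
\end{enumerate}
In particular, either $W=Z$ or $\delta(p)<\delta(Z_B)$.
\end{thm}

The basic case is $X=G$ and $f=\mathrm{id}$, where $\bar X$ is the usual $(\mathbb P^1)^t$-bundle over the abelian quotient of $G$. There $K_{\bar X}+\Delta=0$, so the nefness condition is automatic. Even if one forgets the degree bound, one recovers the theorem of Barroero and Dill and sharpens that of Dill and Ottolini:

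\begin{cor}\label{cor:transfer}
If $\ZP(T(G/B),m,d)$ holds over $\Qb$ for every subgroup $B$ of $G$, then $\ZP(G,m,d)$ holds. If $G$ is abelian, then $\ZP(T(G),m,d)$ suffices.
\end{cor}

The bound in Theorem \ref{thm:main} does not depend on $f$, so it also gives estimates that involve no polarization of $G$. We state the case of curves, writing $A^{[2]}$ for the union of the special subvarieties of codimension at least $2$.

\begin{cor}\label{cor:curves}
Let $C$ be a smooth projective curve of genus $\gamma\geq2$, let $A$ be an abelian variety of dimension $g$, and let $f:C\to A$ be non-constant with $\langle f(C)\rangle=A$. Suppose that $\dim T(A)\leq1$, or that $C$ dominates no curve of genus at least $2$ defined over $\Qb$. Then $f^{-1}(A^{[2]})$ has at most $c(g)(2\gamma-2)$ elements.
\end{cor}

The closest quantitative results known to us are as follows. Galateau and Mart\'inez \cite{GM} bounded the torsion cosets in $V$ with the optimal power of $D$, for $A$ over a number field and with a constant depending on $A$. Gao, Ge and K\"uhne \cite{GGK} bounded their number by an unspecified function of $g$ and $\deg_LV$. Binyamini \cite{Bi}, improving on Hrushovski and Pillay \cite{HrP}, obtained the natural power of the degree for transcendental points in the Mordell-Lang problem. Pila and Scanlon \cite{PS} used his estimates to place the non-constant unlikely points of a subvariety of a fixed pure Shimura variety in a proper closed subset of polynomially bounded degree.

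Our proof uses the differential algebraic method of Buium \cite{Bu}. As in \cite{HrP}, we equip $\C$ with a derivation whose constants are $\Qb$. As in \cite{PS}, we capture all special subvarieties by differential equations with constant parameters. In Section \ref{sec:ax} we show that a generic solution is transverse to the fibers of a constant quotient. This extends an argument of Ax \cite{Ax} and Kirby \cite{Ki} to groups that are not defined over the constants, and it replaces the Ax-Schanuel theorems used in \cite{BD,DO}. In Section \ref{sec:cover} we cover the parameter space by pieces on which all relevant ranks are constant. Multiplier ideals and a descent modeled on that of Amoroso and Viada \cite{AV} control the degrees of the pieces. The constant is uniform because the universal vector extension has a compactification built from a vector bundle with trivial Chern classes.

Theorem \ref{thm:main} also shows that uniform and polynomial bounds pass from the trace to the whole abelian variety.

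\begin{thm}\label{thm:uniform}
Let $A$ be an abelian variety of dimension $g$ with a very ample line bundle $L$. Let $\varphi$ be a non-decreasing function such that, for every subvariety $Y\subset T(A)$ defined over $\Qb$, the points of $Y$ of defect less than $\delta(Y)$ lie in a proper closed subset of $Y$ of degree at most $\varphi(\deg_LY)$. Then the optimal subvarieties of any subvariety $V\subset A$ have total degree at most $\psi(\deg_LV)$, where $\psi$ depends only on $g$ and $\varphi$. If $\varphi$ is a polynomial, then $\psi$ can be taken to be one.
\end{thm}

\begin{cor}\label{cor:uniform}
With $A,L,V$ as in Theorem \ref{thm:uniform}, the total degree of the optimal subvarieties of $V$ is bounded
\begin{enumerate}
\item in terms of $g$ and $\deg_LV$, if $T(A)$ is simple or has dimension at most $2$;
\item in terms of $g$, $\deg_LV$ and the isomorphism class of $T(A)$, if the Zilber-Pink conjecture holds over $\Qb$ for all powers of $T(A)$.
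\end{enumerate}
\end{cor}

The result announced in \cite{O1} says that the hypothesis of (2) always holds. We do not know whether Theorem \ref{thm:bezout} holds without any condition on the trace. This would include a linear, uniform Manin-Mumford bound over $\Qb$, and our method does not count constant points on constant varieties.

\section{Preliminaries}

\subsection{Traces and constant points}

Torsion points are dense in every subgroup of a semiabelian variety. Hence an extension of algebraically closed fields creates no new subgroups or homomorphisms. It follows that being definable over $\Qb$ is preserved by products, subgroups, quotients and isogenies. So $T(G)$ exists and has a canonical $\Qb$-structure, and homomorphisms send constant points to constant points. If a homomorphism has finite kernel, then a point with constant image is itself constant.

\begin{lem}\label{lem:smallest}
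For each $b\in G(\C)$ there is a smallest subgroup $B$ such that $\pi_B(b)$ is constant.
\end{lem}

\begin{proof}
If $B$ and $B'$ have the property, so does the identity component $B''$ of $B\cap B'$, since $G/B''\to G/B\times G/B'$ has finite kernel.
\end{proof}

\begin{lem}\label{lem:alb}
Let $S$ be a smooth variety over $\Qb$. Every morphism $S_\C\to G$ is the sum of a point of $G(\C)$ and a morphism $S\to T(G)$ defined over $\Qb$.
\end{lem}

\begin{proof}
Up to translation, the morphism factors through a homomorphism from the semiabelian Albanese variety of $S_\C$. This is the base change of the one of $S$ by \cite[Appendix A]{Wi}.
\end{proof}

Let $\Omega(G)$ be the space of invariant $1$-forms on $G$, and put $B^\perp=\Omega(G/B)\subset\Omega(G)$. The next lemma holds over any algebraically closed field of characteristic $0$.

\begin{lem}\label{lem:forms}
An invariant $1$-form whose restriction to a subvariety $Z$ vanishes also vanishes on the subgroup generated by $Z-Z$.
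\end{lem}

\begin{proof}
The alternating sum maps $Z^{2g}$ dominantly to this subgroup, and the pull-back of the form is zero.
\end{proof}

\subsection{A derivation of the complex numbers}

Fix a derivation $\partial$ that makes $\C$ differentially closed with field of constants $\Qb$. It exists because the differential closure of the field generated over $\mathbb Q$ by continuum many differential indeterminates has constants $\Qb$ and is isomorphic to $\C$ as a field.

For a smooth variety $S$, let $\E_S$ be the quotient of $\Omega_{S/\mathbb Q}\oplus\mathcal O_S\tau$ by the relations $da=(\partial a)\tau$ for $a\in\C$. Here $\tau$ is a formal symbol. There is an exact sequence
\[0\to\mathcal O_S\tau\to\E_S\to\Omega_{S/\C}\to0,\]
compatible with pull-back. Pull-back to a point $s\in S(\C)$ gives a linear form $e_s$ on the fiber of $\E_S$ at $s$, with
\[e_s(\tau)=1,\qquad e_s(d\phi)=\partial(\phi(s)).\]

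We define $\E_F$ in the same way for a field $F\supset\C$. The derivations $D$ of $F$ extending $\partial$ correspond to the linear forms $\langle D,\cdot\rangle$ on $\E_F$ that send $\tau$ to $1$. Such a $D$ acts on $\Omega_{F/\C}$ by the Lie derivative $\Lie_D(\phi\,d\phi')=D\phi\,d\phi'+\phi\,d(D\phi')$. These constructions work with any differential field of characteristic $0$ in place of $(\C,\partial)$.

If $\Gamma\subset S$ is a simple normal crossing divisor, $\E_S(\log\Gamma)$ is obtained by adjoining $dz/z$ for local equations $z$ of the components of $\Gamma$. It is locally free of rank $\dim S+1$, with determinant $K_S+\Gamma$.

\subsection{The universal vector extension}

Let $A$ be the abelian quotient of $G$, let $a=\dim A$, and let $\tilde A$ be the universal vector extension of $A$. That of $G$ is $\tilde G=G\times_A\tilde A$. It is an extension of $G$ by $\mathbb G_a^a$ and has dimension $h=g+a\leq2g$. We use the following standard fact (see \cite[Section 3]{BP}): $\partial$ extends uniquely to a derivation $\tilde\partial$ of the structure sheaf of $\tilde G$ that is compatible with the group law, and this extension is functorial in $G$.

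We regard $\Omega(G)$ as a subspace of the space $\Omega(\tilde G)$ of invariant forms on $\tilde G$. For $\omega\in\Omega(\tilde G)$, let $\omega^\sharp$ be its unique lift to $\E_{\tilde G}$ that is killed by $\tilde\partial$. Like $\omega$, it is additive: its pull-back by the group law is the sum of its pull-backs by the two projections. In particular, $e_s(\omega^\sharp)=0$ if $s$ is a torsion point.

The Lie derivative along $\tilde\partial$ preserves additive forms and so defines a connection $\nabla$ on $\Omega(\tilde G)$. As $\C$ is differentially closed, $\ker\nabla$ is a $\Qb$-structure on $\Omega(\tilde G)$, functorial in $G$. We fix a basis $\omega_1,\dots,\omega_h$ of $\ker\nabla$.

If $D$ is a derivation of $F$ extending $\partial$ and $\tilde x\in\tilde G(F)$, then
\begin{equation}\label{eq:cartan}
\Lie_D(\tilde x^*\omega_j)=d\langle D,\tilde x^*\omega_j^\sharp\rangle\quad\text{in }\Omega_{F/\C}.
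\end{equation}
Indeed, $v=D\circ\tilde x^*-\tilde x^*\circ\tilde\partial$ is a tangent vector at $\tilde x$ with $\langle v,\omega_j\rangle=\langle D,\tilde x^*\omega_j^\sharp\rangle$. Cartan's formula gives $\Lie_D(\tilde x^*\omega_j)-\tilde x^*\nabla\omega_j=d\langle v,\omega_j\rangle+\iota_vd\omega_j$, and invariant forms are closed.

\section{A statement in the universal vector extension}\label{sec:ax}

The following proposition is the source of the constant quotients in Theorem \ref{thm:main}. We extend pull-backs and $\omega\mapsto\omega^\sharp$ linearly over $F$.

\begin{prop}\label{prop:ax}
Let $F/\C$ be finitely generated. Let $\mathcal D$ be a non-empty set of derivations of $F$ extending $\partial$, with common field of constants $k$. Let $\tilde x\in\tilde G(F)$ have image $x\in G(F)$. Let $U\subset\Omega(\tilde G)\otimes F$ be a subspace spanned by $k$-linear combinations of the $\omega_j$, and suppose that $\langle D,\tilde x^*u^\sharp\rangle=0$ for all $D\in\mathcal D$ and $u\in U$. Then there are a subgroup $B\subset G$ and a point $b\in(G/B)(\C)$ such that
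\begin{enumerate}
\item[(a)] $\pi_B(x)-b\in T(G/B)(k)$;
\item[(b)] if $\nu\in U\cap(\Omega(G)\otimes F)$ and $x^*\nu\in x^*(B^\perp\otimes F)$ in $\Omega_{F/\C}$, then $\nu\in B^\perp\otimes F$.
\end{enumerate}
\end{prop}

\begin{proof}
Being a field of constants, $k$ is algebraically closed in $F$ and linearly disjoint from $\C$ over $\Qb$. It is therefore finitely generated over $\Qb$. All $D\in\mathcal D$ induce the same derivation on the compositum $K=\C k$, and its field of constants is $k$.

\emph{Step 1: the subgroup.} Let $U_0$ be the kernel of $\tilde x^*:U\to\Omega_{F/K}$. If $u\in U$ has coefficients in $k$, then \eqref{eq:cartan} gives $\Lie_D(\tilde x^*u)=0$ in $\Omega_{F/K}$. Hence $U_0$ is stable under applying any $D\in\mathcal D$ to the coefficients. Its reduced echelon basis therefore has coefficients in $k$.

The space $N=U_0\cap(\Omega(G)\otimes F)$ is thus defined over $K$. Let $N_0\subset\Omega(G)$ be the smallest $\C$-subspace with $N\subset N_0\otimes F$. Let $B$ be the largest subgroup on which all forms in $N_0$ vanish.

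It suffices to prove (a) for this $B$. Indeed, (a) implies that $x^*B^\perp$ vanishes in $\Omega_{F/K}$, so every $\nu$ as in (b) lies in $N\subset B^\perp\otimes F$.

\emph{Step 2: reduction to an algebraic point.} Let $\tilde Z$ be the closure of $\tilde x$ in $\tilde G_K$. The $K$-rational elements of $N$ vanish on every geometric component of the image of $\tilde Z$ in $G_K$. The differences of points of such a component generate a subgroup that is defined over $\C$, and it lies in $B$ by Lemma \ref{lem:forms}. So $\pi_B(x)$ is algebraic over $K$.

Choose a smooth point $\tilde x_0$ of $\tilde Z$ over a finite Galois extension $F_0$ of $K$, and let $x_0$ be its image in $G$. Then $\pi_B(x_0)$ is conjugate to $\pi_B(x)$ over $K$. So it is enough to find $b$ with $\pi_B(x_0)-b\in T(G/B)(\bar k)$.

From now on $D$ denotes the extension to $F_0$ of the derivation of $K$. Its field of constants $k_0$ is a finite extension of $k$. Put $\ell_j=\langle D,\tilde x_0^*\omega_j^\sharp\rangle$.

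Let $u=\sum c_j\omega_j\in U_0$ with $c_j\in k$, and form the sheaves $\E$ relative to the differential field $K$. The element $\tilde x^*u^\sharp$ maps to zero in $\Omega_{F/K}$ and is killed by the elements of $\mathcal D$, so it is zero. Hence $u^\sharp$ restricts to zero on the smooth locus of $\tilde Z$, and
\begin{equation}\label{eq:relation}
\textstyle\sum_jc_j\ell_j=0.
\end{equation}

\emph{Step 3: the forms in $N_0$.} We claim that for each $\omega\in N_0$ we can write
\begin{equation}\label{eq:exact}
x_0^*\omega=d\phi+\alpha,\qquad\phi\in F_0,\quad\alpha\in\C\otimes_{\Qb}\Omega_{k_0/\Qb}.
\end{equation}
Consider the $k$-vector space $R=\{(c_j)\in k^h:\sum c_j\ell_j\in D(F_0)\}$. A derivation $\xi$ of $k$ extends to a $\C$-linear derivation of $F_0$ that commutes with $D$. Contracting \eqref{eq:cartan} with $\xi$ gives $\xi\ell_j=D\langle\xi,\tilde x_0^*\omega_j\rangle$. So if $(c_j)\in R$ and $\sum c_j\ell_j=D\phi$, then
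\[\textstyle\sum(\xi c_j)\ell_j=D\bigl(\xi\phi-\sum c_j\langle\xi,\tilde x_0^*\omega_j\rangle\bigr).\]
Thus $R$ is stable under all derivations of $k$, and hence is spanned by vectors in $\Qb^h$.

For such a vector, put $\omega=\sum c_j\omega_j$ and write $\sum c_j\ell_j=D\phi$. By \eqref{eq:cartan}, $\Lie_D$ kills $\tilde x_0^*\omega-d\phi$. The kernel of $\Lie_D$ on $\Omega_{F_0/\C}=F_0\otimes_{k_0}\Omega_{k_0/\Qb}$ is $\Omega_{k_0/\Qb}$. So every element of the $\C$-span $R'$ of these forms $\omega$ has a decomposition as in \eqref{eq:exact}. By \eqref{eq:relation} we have $U_0\subset R'\otimes F$. Hence $N_0\subset R'$, which proves the claim.

\emph{Step 4: descent.} We use that, along a prime divisor, the pull-back of a form in $\Omega(G)$ has at most a simple pole, whereas $d\phi$ has a pole of order at least $2$ if $\phi$ has a pole.

Let $\sigma\in\mathrm{Gal}(F_0/\C k_0)$ and $\omega\in N_0$. By \eqref{eq:exact}, $(\sigma x_0-x_0)^*\omega=d(\sigma\phi-\phi)$. So $\sigma\phi-\phi$ has no pole on a smooth projective model of $F_0/\C$, and the form is zero. By Lemma \ref{lem:forms}, $\pi_B(\sigma x_0-x_0)$ lies in $(G/B)(\C)$. It therefore depends additively on $\sigma$ and is killed by $e=[F_0:\C k_0]$. Thus $z=e\pi_B(x_0)$ is defined over $\C k_0$.

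Choose a smooth variety $S$ over $\Qb$ with function field $k_0$ such that the forms $\alpha$ belonging to a basis of $N_0$ are regular on $S_\C$. We view $z$ as a rational map $S_\C\dashrightarrow G/B$. Take a valuation of $F_0$ above a prime divisor of $S_\C$, with uniformizer $t$. Since $A$ is proper and $G\to A$ is locally trivial, $x_0$ is the sum of an integral point and $\lambda(t)$ for some homomorphism $\lambda:\mathbb G_m\to G$. In \eqref{eq:exact}, $d\phi$ has at most a simple pole, so $\phi$ and $x_0^*\omega$ are regular. Hence $\lambda^*\omega=0$ for all $\omega\in N_0$, that is, $\lambda(\mathbb G_m)\subset B$.

So $z$ is regular in codimension $1$, and it is a morphism by Weil's extension theorem. Lemma \ref{lem:alb} gives $z\in(G/B)(\C)+T(G/B)(k_0)$. Dividing by $e$ yields the required point $b$.
\end{proof}

\section{Control of the degree}\label{sec:cover}

In this section, $P$ is a smooth projective variety of dimension $n\geq2$ with a simple normal crossing divisor $\Gamma$, and $P^\circ=P\setminus\Gamma$. We fix an ample, globally generated line bundle $M$ such that $M-(K_P+\Gamma)$ is nef.

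An effective divisor $E$ has \emph{size} at most $m$ if $mM-E$ is nef. If such an $E$ does not contain a subvariety $Y$, then
\begin{equation}\label{eq:cut}
\deg_M(Y\cap E)\leq m\deg_MY.
\end{equation}
The \emph{level} of $Y$ is the least integer $m\geq1$ such that $Y$ is an irreducible component of an intersection of effective divisors of size at most $m$. The level of $P$ is $1$.

\begin{lem}\label{lem:rank}
Let $\Theta$ be an effective divisor of size at most $1$ supported on $\Gamma$, and let $\mathcal S$ be a set of global sections of $\E_P(\log\Gamma)(\Theta)$. Let $Y$ be a subvariety of level $m$ that meets $P^\circ$. There is an effective divisor $E\not\supset Y$ of size at most $12n^2m$ such that $Y^\circ=Y\setminus(E\cup\Gamma)$ is smooth and $\mathcal S$ generates a subbundle of $\E_{Y^\circ}$.
\end{lem}

\begin{proof}
Put $M'=K_P+\Gamma+(nm+n+1)M$. Its divisors have size at most $3nm$. We use the Kawamata-Viehweg-Nadel vanishing theorem, and Mumford's theorem that a coherent sheaf $\mathcal F$ with $H^i(\mathcal F(-iM))=0$ for all $i>0$ is globally generated; see \cite[Sections 1.8 and 9.4]{La}. They show that $K_P+\Gamma+(n+1)M$ is globally generated. So $M'$ is ample and globally generated.

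We claim that sections of $M'$ generate the ideal of $Y$ at its generic point. Assume $Y\neq P$. Let $I$ be the ideal of an intersection of divisors of size at most $m$ that has $Y$ as a component. Let $\lambda\leq n$ be the log canonical threshold of $I$ at the generic point of $Y$. Choose a small rational $\epsilon>0$ with $M+\epsilon\Gamma$ ample, and let $J$ be the multiplier ideal of $(1-\epsilon)\Gamma+\lambda\cdot I$. By the choice of $\lambda$, the stalk of $J$ at the generic point of $Y$ is the maximal ideal.

On a log resolution $\mu$, write $I\cdot\mathcal O=\mathcal O(-E')$. Then $m\mu^*M-E'$ is a quotient of a sum of nef line bundles, so it is nef. Therefore
\[\mu^*(\Gamma+jM)-(1-\epsilon)\mu^*\Gamma-\lambda E'\]
is nef and big for $j\geq nm+1$. For these $j$, the sheaf $J(K_P+\Gamma+jM)$ has no higher cohomology. So $J(M')$ is globally generated, which proves the claim.

Fix a section $s_0$ of $M'$ whose divisor $E_0$ does not contain $Y$. Among the functions $s/s_0$ with $s\in H^0(M')$, choose a regular system of parameters $\phi_1,\dots,\phi_r$ at the generic point of $Y$. Choose elements of $\mathcal S$ that form a basis of the span of $\mathcal S$ in $\E_{\C(Y)}$. Complete them to a basis of $\E_{\C(Y)}$ using $\tau$ and differentials $d(s/s_0)$; this is possible because $M'$ defines a finite morphism.

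Together with the $d\phi_i$, we now have $n+1$ sections of $\E_P(\log\Gamma)(2E_0+\Theta)$ whose wedge product does not vanish identically on $Y$. Let $E$ be the sum of its divisor and $E_0$. The size of $E$ is at most
\[1+(n+1)(6nm+1)+3nm\leq12n^2m.\]
At a point of $Y^\circ$ the $d\phi_i$ are independent, so $Y$ is smooth and locally defined by the $\phi_i$. The remaining sections then form a basis of $\E_{Y^\circ}$. So $\mathcal S$ has its generic rank at every point of $Y^\circ$.
\end{proof}

One cannot simply iterate this lemma, because the components of $Y\cap E$ may have much larger level than $Y$. The next lemma avoids this problem.

\begin{lem}\label{lem:cover}
Let $\Sigma\subset P$ be the closure of a subset of $P^\circ$ cut out by effective divisors of size at most $1$, and let $\kappa\geq2$ be an integer. Suppose that for each subvariety $Y\subset\Sigma$ meeting $P^\circ$ we are given an effective divisor $E_Y\not\supset Y$ of size at most $\kappa$ times the level of $Y$. Then there is a finite set $\mathcal Y$ of such subvarieties with
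\[\Sigma\cap P^\circ\subset\bigcup_{Y\in\mathcal Y}(Y\setminus E_Y),\qquad\sum_{Y\in\mathcal Y}\deg_MY\leq2\kappa^{n^2}\deg_M\Sigma.\]
\end{lem}

\begin{proof}
Put $m_j=\kappa^{n-j}$. We construct sets $\Sigma\cap P^\circ=R_n\supset\dots\supset R_{-1}$ with the following property.
\begin{itemize}
\item[$(*_j)$] For each subvariety $Y\subset\Sigma$ with $\dim Y>j$, some effective divisor of size at most $m_j$ contains $R_j\cap Y$ but not $Y$.
\end{itemize}
This is vacuous for $j=n$. Assume $(*_j)$ for some $j\geq0$. Let $\mathcal Y_j$ be the set of $j$-dimensional subvarieties $Y\subset\Sigma$ for which no such divisor exists. Each of them meets $R_j$, as otherwise the zero divisor would do.

Every $Y\in\mathcal Y_j$ has level at most $m_j$. To see this, intersect all effective divisors of size at most $m_j$ that contain $Y$, and let $Y'\supset Y$ be a component. Then $Y'\subset\Sigma$. If $\dim Y'>j$, the divisor that $(*_j)$ gives for $Y'$ contains $R_j\cap Y$, hence $Y$, hence $Y'$. This is absurd, so $Y'=Y$.

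Now start with the components of $\Sigma$. Repeatedly replace each variety of dimension greater than $j$ by the components of its intersection with the divisor from $(*_j)$. At each stage, every $Y\in\mathcal Y_j$ remains inside one of the varieties. The process stops after at most $n-j$ rounds. By \eqref{eq:cut}, $\mathcal Y_j$ is finite and has total degree at most $\kappa^{(n-j)^2}\deg_M\Sigma$.

Put $R_{j-1}=R_j\setminus\bigcup_{Y\in\mathcal Y_j}(Y\setminus E_Y)$. Then $(*_{j-1})$ holds, because for $Y\in\mathcal Y_j$ we can now use $E_Y$. Finally, $(*_{-1})$ applied to points shows that $R_{-1}$ is empty. So $\mathcal Y=\bigcup_j\mathcal Y_j$ has the required properties.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The parameter space}

The composite $X\to G\to A$ extends to $\bar X$. The pull-back of $\tilde A$ is a $\mathbb G_a^a$-torsor over $\bar X$ that restricts to $X\times_G\tilde G$ over $X$. The functions that are affine-linear on its fibers form a vector bundle $\mathcal V$ with
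\[0\to\mathcal O\to\mathcal V\to\mathcal O^a\to0.\]
The torsor is the complement in $\mathbb P(\mathcal V)$ of a divisor $\Theta_1$ of class $\mathcal O(1)$.

Compactify the affine space $Q=\mathrm{End}(\Omega(\tilde G))\times\Omega(G)^g$ to a projective space $\bar Q$ by a hyperplane $\Theta_2$. Omitting pull-backs from the notation, put
\[P=\mathbb P(\mathcal V)\times\bar Q,\qquad\Theta=\Theta_1+\Theta_2,\qquad\Gamma=\Delta+\Theta,\qquad M=2L+\Theta.\]
Then $P^\circ=(X\times_G\tilde G)\times Q$ and $2\leq n=\dim P\leq7g^2$.

We check the hypotheses of Section \ref{sec:cover}. The bundle $\mathcal V$ is nef, so $\Theta_1$ is nef and $M$ is ample. Kawamata-Viehweg vanishing gives $H^1(\bar X,2L)=0$, so $\mathcal V(2L)$ and $M$ are globally generated. Finally,
\[K_P+\Gamma=K_{\bar X}+\Delta-a\Theta_1-(\dim Q)\Theta_2,\]
so $M-(K_P+\Gamma)$ is nef. The divisor $\Theta$ has size at most $1$.

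Let $\Sigma\subset P$ be the preimage of the closure of $V$. It is of the form required in Lemma \ref{lem:cover}. Since the Chern classes of $\mathcal V$ vanish, $\Theta_1^{a+1}=0$. Expanding the powers of $2L+\Theta_1+\Theta_2$ therefore gives
\begin{equation}\label{eq:sigma}
\deg_M\Sigma\leq4^n\deg_LV.
\end{equation}

For $\omega\in\Omega(\tilde G)$, the pull-back of $\omega^\sharp$ to $P^\circ$ extends to a section of $\E_P(\log\Gamma)(\Theta_1)$. To see this, trivialize the $\mathbb G_m^{g-a}\times\mathbb G_a^a$-torsor $\tilde G\to A$ locally on $A$, with fiber coordinates $z_i$ and $v_i$. By additivity, $\omega^\sharp$ is the sum of a regular section pulled back from $A$ and a $\C$-linear combination of the $dz_i/z_i$, $dv_i$ and $v_i\tau$. The divisors of the $z_i$ are supported on $\Delta$, and the $v_i$ have simple poles along $\Theta_1$. This proves the assertion.

Write points of $Q$ as $(\rho,\nu_1,\dots,\nu_g)$, and put $u_i=\rho(\omega_i)=\sum_jc_{ij}\omega_j$. By the above, the $\nu_i^\sharp$ and the elements of
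\[\mathcal S_0=\{dc_{ij},\ u_i^\sharp:1\leq i,j\leq h\}\]
are global sections of $\E_P(\log\Gamma)(\Theta)$. We call $y\in P^\circ(\C)$ a \emph{solution} if $e_y$ kills $\mathcal S_0$ and the quadratic equations $\rho(\nu_i)=\nu_i$ hold at $y$.

\subsection{The pairs $(Z,B)$}

Let $Y\subset\Sigma$ be a subvariety that meets $P^\circ$, and let $F=\C(Y)$. We define a divisor $E_Y$, and write $Y^\circ=Y\setminus(E_Y\cup\Gamma)$.

If one of the quadratic equations fails on $Y$, let $E_Y$ be its divisor, which has size at most $2$. If they all hold and $\tau$ lies in the span of $\mathcal S_0$ in $\E_F$, let $E_Y$ be given by Lemma \ref{lem:rank} for $\mathcal S_0$. In both cases $Y^\circ$ contains no solution; in the second this is because $e_y(\tau)=1$.

In the remaining case we call $Y$ \emph{consistent}. Let $\mathcal D$ be the set of all derivations of $F$ that extend $\partial$ and kill $\mathcal S_0$. It is non-empty, and by linear algebra an element of $\E_F$ killed by all of $\mathcal D$ lies in the span of $\mathcal S_0$. The common field of constants $k$ contains the $c_{ij}$, and the span $U$ of the $u_i$ contains the $\nu_i$.

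Apply Proposition \ref{prop:ax} to the image of the generic point of $Y$ in $\tilde G$. We obtain a subgroup $B_1$ and a point $b\in(G/B_1)(\C)$. By Lemma \ref{lem:smallest}, there is a smallest subgroup $B\supset B_1$ modulo which $b$ is constant. Let $Z\subset V$ be the closure of the image of $Y\cap P^\circ$ in $X$. Then $Z_B$ is constant, by (a) and the linear disjointness of $k$ and $\C$.

Let $E_Y$ be the sum of five divisors given by Lemma \ref{lem:rank}. The first is for $\mathcal S_0$. Each of the others is for $\tau$ together with the lifts $\omega^\sharp$ of the forms in one of the families
\begin{equation}\label{eq:families}
B_1^\perp,\qquad B_1^\perp\cup\{\nu_1,\dots,\nu_g\},\qquad B^\perp,\qquad\Omega(G).
\end{equation}
Each family then has constant rank in the cotangent bundle of $Y^\circ$. In particular, the morphisms from $Y^\circ$ to $G/B_1$, $G/B$ and $G$ have constant rank.

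Apply Lemma \ref{lem:cover} with $\kappa=60n^2$, and let $\mathcal Z$ consist of the pairs $(Z,B)$ attached to the consistent $Y\in\mathcal Y$. Since $M-L$ is nef and $M$ is ample, $\deg_LZ\leq\deg_MY$. By \eqref{eq:sigma} and $n\leq7g^2$,
\[\sum_{(Z,B)\in\mathcal Z}\deg_LZ\leq2\cdot4^n(60n^2)^{n^2}\deg_LV\leq c(g)\deg_LV.\]

\subsection{The optimal subvarieties}

Let $W$ be optimal for $V$, and let $H$ be the subgroup of which $\langle f(W)\rangle$ is a translate.

\emph{Step 1: lifting $W$ to solutions.} Put $G'=G/H$, and lift the torsion point $\pi_H(f(W))$ to a torsion point $s\in\tilde G'$. Let $\rho$ be a projector of $\Omega(\tilde G)$ onto the image of $\Omega(\tilde G')$. By the functoriality of $\nabla$, we can choose it with all $c_{ij}\in\Qb$. Let $\nu_1,\dots,\nu_g$ span $H^\perp$.

Let $\hat W\subset\Sigma\cap P^\circ$ consist of the points with these coordinates in $Q$ that lie over $W$ and map to $s$. The vector part of $\tilde G$ surjects onto that of $\tilde G'$. So $\hat W$ is a torsor over $W$ under a vector group, and it is irreducible. All its points are solutions, because $s$ is torsion and $\partial c_{ij}=0$.

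Some $Y\in\mathcal Y$ contains $\hat W$ and satisfies $\hat W^\circ:=\hat W\cap Y^\circ\neq\emptyset$. This $Y$ is consistent, and we use the notation attached to it above.

\emph{Step 2: $W$ lies in a fiber.} By (a), $t=\pi_{B_1}\circ f-b$ defines a morphism $Y^\circ\to T(G/B_1)$. Let $y\in\hat W^\circ$, and let $\phi$ be a rational function on $T(G/B_1)$ that is defined over $\Qb$ and regular at $t(y)$. Then $\phi\circ t\in k$. So near $y$, the differential $d(\phi\circ t)$ is a section of the subbundle generated by $\mathcal S_0$. Applying $e_y$ gives $\partial(\phi(t(y)))=0$. Hence $t(y)$ is a $\Qb$-point.

The image $t(\hat W^\circ)$ is thus countable, so it is a single point. Therefore $p=\pi_B(f(W))$ is a constant point. Moreover, $b+t(y)$ is torsion modulo $H+B_1$, so $b$ is constant modulo $H+B_1$. By the minimality of $B$,
\begin{equation}\label{eq:B}
B\subset H+B_1.
\end{equation}

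\emph{Step 3: $B\subset H$.} Let $\Phi$ be the component containing $\hat W^\circ$ of a fiber of $Y^\circ\to G/B_1$. Let $y\in\hat W^\circ$ be general. By the constant rank theorem, $\Phi$ is smooth and $T_y\Phi$ is the common kernel of $B_1^\perp$ in $T_yY$. Put
\[r=\dim(H+B_1)-\dim H=\dim\bigl((H^\perp+B_1^\perp)/B_1^\perp\bigr).\]
By semicontinuity, the $\nu_i$ span a space of dimension at least $r$ modulo $B_1^\perp\otimes F$ at the generic point of $Y$. By (b), the ranks on $Y$ of the first two families in \eqref{eq:families} differ by at least $r$. As these ranks are constant on $Y^\circ$, the forms in $H^\perp$ have rank at least $r$ on $T_y\Phi$.

On the other hand, $T_y\hat W\subset T_y\Phi$ maps onto a subspace of dimension $\dim W$ of the Lie algebra of $H$. So $\Phi\to G$ has rank at least $\dim W+r$ at $y$. The closure $W'\subset V$ of the image of $\Phi$ therefore satisfies
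\[W\subset W',\qquad\dim W'\geq\dim W+r,\qquad f(W')\subset\langle f(W)\rangle+B_1.\]
Hence $\delta(W')\leq\delta(W)$. By optimality, $W'=W$ and $r=0$. With \eqref{eq:B} this gives $B\subset H$.

It follows that $\langle f(W)\rangle=\pi_B^{-1}(\langle p\rangle)$, and so
\begin{equation}\label{eq:defect}
\delta(W)=\delta(p)+\dim B-\dim W\geq\delta(p).
\end{equation}
A component of the fiber of $Z\to Z_B$ that contains $W$ is mapped into $\langle f(W)\rangle$ by $f$. By optimality it equals $W$. This proves (1).

\emph{Step 4: optimality above $p$.} By the constant rank theorem, $Y^\circ$ is locally, in the analytic topology, a submersion onto a smooth branch of $Z_B$. So the induced morphism $q$ from $Y^\circ$ to the normalization of $Z_B$ is smooth. It sends $\hat W^\circ$ to a point $p'$ above $p$.

All non-empty fibers of $Y^\circ\to X$ have pure dimension $\dim Y-\dim Z$. The preimage of $W$ in $Y^\circ$ lies in the fiber over $p$, which has dimension $\dim Y-\dim Z_B$. Thus $\dim W\leq\dim Z-\dim Z_B$.

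Let $S$ be a positive-dimensional subvariety of the normalization that contains $p'$. Take a component of $q^{-1}(S)$ containing $\hat W^\circ$. It has dimension $\dim S+\dim Y-\dim Z_B$, so the closure $W''\subset V$ of its image satisfies
\[\dim W''\geq\dim S+\dim Z-\dim Z_B\geq\dim S+\dim W.\]
In particular $W\subsetneq W''$. Optimality and \eqref{eq:defect} give
\[\delta(W)<\delta(W'')\leq\delta(S)+\dim B-\dim W=\delta(S)-\delta(p)+\delta(W).\]
So $\delta(S)>\delta(p')$, which proves (2). If $Z_B$ is a point, then $W=Z$ by (1). Otherwise (2) gives $\delta(p)<\delta(Z_B)$. \qed

\section{Proof of Theorem \ref{thm:bezout} and of Corollaries \ref{cor:transfer} and \ref{cor:curves}}\label{sec:cor}

For an abelian variety $A$, Poincar\'e reducibility shows that $T(A/B)$ is the image of $T(A)$ and is isogenous to a subgroup of $T(A)$.

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
Apply Theorem \ref{thm:main} with $\bar X=X=A$. Each $Z_B$ is a point or a torsion translate of an elliptic curve, so $\delta(p)<\delta(Z_B)$ is impossible. Hence every optimal subvariety is one of the $Z$.
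\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transfer}]
We induct on $\dim V\leq m$. Apply Theorem \ref{thm:main} with $X=G$ and $L$ sufficiently ample. Let $W\neq V$ be optimal of defect at most $d$. By induction we need only consider pairs with $Z=V$, and then $\delta(p)\leq d$ and $\delta(p)<\delta(Z_B)$.

After a torsion translation, $Z_B$ and $p$ lie in $T(G/B)$ and are defined over $\Qb$. So $p$ lies in one of the finitely many proper optimal subvarieties of $Z_B$ of defect at most $d$. Thus $W$ lies in a fixed proper closed subset of $V$. It is optimal for a component of this set, and induction applies. The last assertion holds because homomorphisms with finite kernel preserve defects.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curves}]
Apply Theorem \ref{thm:main} with $\bar X=V=C$ and $L=K_C$. Each point of $f^{-1}(A^{[2]})$ is optimal. If it is not one of the $Z$, then $Z=C$, and $Z_B$ is a constant curve with a point of smaller defect. Such a curve is not a translate of an elliptic curve, so it has geometric genus at least $2$, and $\dim T(A)\geq2$. This contradicts the hypothesis.
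\end{proof}

The bounds in Theorem \ref{thm:bezout} and Corollary \ref{cor:curves} have the correct order of magnitude. Let $g\geq2$, let $L$ be symmetric and very ample, and let $C$ be a smooth curve through $0$ cut out by $g-1$ sections of $L$. Then $C_N=[N]^{-1}(C)$ is a smooth complete intersection of divisors of class $N^2L$, hence irreducible. Its degree with respect to $N^2L$ is $N^{2g}\deg_LA$, and its canonical degree is $g-1$ times this. The $N^{2g}$ points of $A[N]$ lie on $C_N$ and are optimal for it.

\section{Proof of Theorem \ref{thm:uniform}}

Call a quantity \emph{small} if it is bounded by a polynomial in $\deg_LV$ that depends only on $g$. Call it \emph{controlled} if it is bounded by a function of the kind allowed for $\psi$. We use three standard facts.

First, a closed set of degree $D$ is cut out by divisors of size at most $D$. Second, sums and differences of subvarieties of small degree have small degree. In particular, this holds for the subgroup $A_V$ generated by $V-V$. Third, let $B$ be a subgroup of small degree and let $e$ be the degree of the polarization isogeny of $L|_B$. Then $e$ is small, and $e$ times the $L$-orthogonal projector onto $B$ is an endomorphism $q_B$ of $A$. The endomorphism $q=e-q_B$ kills $B$, and $e^2L-q^*L$ is nef.

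\begin{lem}\label{lem:quotient}
Let $\pi:A\to A'$ be a homomorphism of abelian varieties such that $Y=\pi(V)$ is constant. The points $x\in V$ with $\delta(\pi(x))<\delta(Y)$ lie in a proper closed subset of $V$ of controlled degree.
\end{lem}

\begin{proof}
We induct on $\dim A_V$. Dividing $A'$ by the identity component of the stabilizer of $Y$ preserves $\delta(Y)$ and does not increase $\delta(\pi(x))$. So we may assume that this stabilizer is finite. We may also assume that $r=\dim Y>0$, as otherwise there is no such $x$.

The Gauss map of $Y$ is then generically finite \cite[Section 4]{GH}. Its composite with $\pi|_V$ is given by the pull-backs to $V$ of the invariant $r$-forms on $A'$. The level of $V$ in $(A,L)$ is at most $\deg_LV$. As in the proof of Lemma \ref{lem:rank}, wedge these forms with the $d\phi_i$ and with $\dim V-r$ suitable differentials $d(s/s_0)$. This expresses the composite by sections of a line bundle on $A$ whose divisors have small size.

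Let $R$ be a component of $V\times_YV$ that dominates both factors. Since the Gauss map is generically \'etale onto its image, $R$ is a component of the locus in $V\times V$ where the $2\times2$ minors formed from these sections vanish. So $R$ has small degree by \eqref{eq:cut}. Let $R'$ be its image under $(x,x')\mapsto x-x'$. The subgroup $B_R$ generated by $R'-R'$ has small degree and lies in $A_V\cap\ker\pi$.

Suppose that some $B_R$ is non-trivial, and put $q=e-q_{B_R}$. Then $\pi\circ q=e\pi$, the variety $q(V)$ has small degree, and $\dim A_{q(V)}<\dim A_V$. By induction, the points $q(x)$ lie on a divisor of controlled size that does not contain $q(V)$. We pull this divisor back by $q$ and intersect with $V$.

Suppose now that all $B_R$ are trivial. Then every $R$ is the graph of a translation. So $\pi|_V$ is generically finite, the group $\Lambda=\mathrm{Stab}(V)\cap\ker\pi$ is finite, and $V/\Lambda\to Y$ is birational. Its inverse is a morphism on the smooth locus of $Y$. By Lemma \ref{lem:alb}, $V/\Lambda$ is a translate of a constant subvariety. Hence $V=b+V_0$ with $V_0$ constant.

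The point $\pi(b)$ translates the constant variety $\pi(V_0)$ to the constant variety $Y$. As $Y$ has finite stabilizer, $\pi(b)$ is constant. By Poincar\'e reducibility it is the image of a constant point of $A$. After translating $V$ by an element of $\ker\pi$, we may therefore assume that $V$ is constant. For $x$ as in the lemma,
\[\dim\langle V\rangle-\dim\langle x\rangle\geq\dim\langle Y\rangle-\dim\langle\pi(x)\rangle>\dim Y=\dim V.\]
So $\delta(x)<\delta(V)$, and the hypothesis on $\varphi$ applies to a torsion translate of $V$.
\end{proof}

We now prove Theorem \ref{thm:uniform} by induction on $\dim V$. Apply Theorem \ref{thm:main} with the line bundle $(\deg_LV)L$. The number of pairs $(Z,B)$ and the degrees $\deg_LZ$ are small. Apply Lemma \ref{lem:quotient} to each pair with $Z=V$. It follows that all optimal $W\neq V$ lie in one proper closed subset of $V$ of controlled degree. Each is optimal for a component of this set, and the induction hypothesis finishes the proof. \qed

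\section{Uniformity for small or fixed trace}

It remains to prove Corollary \ref{cor:uniform}. We verify the hypothesis of Theorem \ref{thm:uniform} for $T=T(A)$. We may assume that $\dim Y>0$ and $\delta(Y)>0$.

In case (1), a point of $Y$ of smaller defect is torsion, and $Y$ contains no positive-dimensional special subvariety. By the main theorem of \cite{GGK}, the torsion points of $Y$ are covered by cosets contained in $Y$ whose number is bounded in terms of $g$ and $\deg_LY$. This gives $\varphi$.

In case (2), we first make the polarization independent of $L$. Let $T_1$ be generated by $Y-Y$; its degree is bounded in terms of $g$ and $\deg_LY$. An abelian variety has finitely many abelian subvarieties up to isomorphism \cite{LOZ}, and finitely many polarizations of given degree up to automorphism \cite{NN}. So there are finitely many possibilities for the polarized variety $(T_1,L|_{T_1})$. The homomorphism $(q_{T_1},e-q_{T_1}):T\to T_1\times T$ has finite kernel. It sends $Y$ to the product of a point and a translate of $[e]Y$, and $e$ is bounded.

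It therefore suffices to treat subvarieties $Y$ of bounded degree in a fixed polarized abelian variety $T'\subset T^2$. The conjecture holds over $\C$ for all powers of $T'$ by Corollary \ref{cor:transfer}. We adapt the uniformity argument of Zilber \cite{Zi}.

The varieties $Y$ are fibers $Y_s$ of finitely many families. By Noetherian induction, it suffices to treat a dense open subset of an irreducible base $S$. So we may assume that the family is flat, that all $Y_s$ are irreducible of dimension $d$, and that all $Y_s-Y_s$ generate the same subgroup $B$. Fix $r>\dim S+\dim T'$, and let $\Sigma\subset(T')^r$ be the closure of $\bigcup_sY_s^r$. It is irreducible, and
\[\delta(\Sigma)\geq r(\dim B-d)-\dim S.\]

Let $\Xi_s$ be the set of points of $Y_s$ of defect less than $\delta(Y_s)$. For $x\in\Xi_s$ we have $\langle Y_s\rangle=\langle x\rangle+B$, so the subgroup underlying $\langle x\rangle$ meets $B$ in dimension less than $\dim B-d$. All points of $Y_s$ agree modulo $B$. Hence every point of $\Xi_s^r$ has defect at most
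\[\dim T'+r(\dim B-d-1)<\delta(\Sigma).\]

By the conjecture for $(T')^r$, there is a multihomogeneous form $F$ that vanishes on every $\Xi_s^r$ but not on $\Sigma$. For $s$ in a dense open subset of $S$, it does not vanish on $Y_s^r$. For these $s$, some form of degree at most $\deg F$ vanishes on $\Xi_s$ but not on $Y_s$. Otherwise, treating one factor at a time, $F$ would vanish on $Y_s^r$. So $\Xi_s$ lies in a proper closed subset of $Y_s$ of bounded degree. \qed

\begin{thebibliography}{GGK}
\bibitem[AV]{AV} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009).
\bibitem[Ax]{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).
\bibitem[BD]{BD} F. Barroero and G. A. Dill, \emph{On the Zilber-Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022); arXiv:1909.01271.
\bibitem[BP]{BP} D. Bertrand and A. Pillay, \emph{A Lindemann-Weierstrass theorem for semi-abelian varieties over function fields}, J. Amer. Math. Soc. 23 (2010).
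\bibitem[Bi]{Bi} G. Binyamini, \emph{Bezout-type theorems for differential fields}, Compos. Math. 153 (2017).
\bibitem[BMZ]{BMZ} E. Bombieri, D. Masser and U. Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007).
\bibitem[Bu]{Bu} A. Buium, \emph{Intersections in jet spaces and a conjecture of S. Lang}, Ann. of Math. 136 (1992).
\bibitem[DO]{DO} G. A. Dill and N. Ottolini, \emph{On the Zilber-Pink conjecture for complex semiabelian varieties}, arXiv:2612.22379.
\bibitem[GM]{GM} A. Galateau and C. Mart\'inez, \emph{A bound for the torsion on subvarieties of abelian varieties}, arXiv:1710.04577.
\bibitem[GGK]{GGK} Z. Gao, T. Ge and L. K\"uhne, \emph{The Uniform Mordell-Lang Conjecture}, Publ. Math. IH\'ES (2026), doi:10.5802/pmihes.26.
\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ec. Norm. Sup\'er. 12 (1979).
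\bibitem[HP]{HP} P. Habegger and J. Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem[HrP]{HrP} E. Hrushovski and A. Pillay, \emph{Effective bounds for the number of transcendental points on subvarieties of semi-abelian varieties}, Amer. J. Math. 122 (2000).
\bibitem[Ki]{Ki} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009).
\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.
\bibitem[LOZ]{LOZ} H. W. Lenstra, F. Oort and Yu. G. Zarhin, \emph{Abelian subvarieties}, J. Algebra 180 (1996).
\bibitem[NN]{NN} M. S. Narasimhan and M. V. Nori, \emph{Polarisations on an abelian variety}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981).
\bibitem[O1]{O1} OpenAI, \emph{The abelian Zilber-Pink conjecture}, preprint, September 2026, github.com/openai/math.
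\bibitem[O2]{O2} OpenAI, \emph{Effective Zilber-Pink for mixed Shimura varieties}, preprint, December 2026, github.com/openai/math.
\bibitem[PS]{PS} J. Pila and T. Scanlon, \emph{Effective transcendental Zilber-Pink for variations of Hodge structures}, arXiv:2105.05845.
\bibitem[Pi]{Pi} R. Pink, \emph{A common generalization of the conjectures of Andr\'e-Oort, Manin-Mumford, and Mordell-Lang}, preprint, 2005.
\bibitem[Wi]{Wi} O. Wittenberg, \emph{On Albanese torsors and the elementary obstruction}, Math. Ann. 340 (2008).
\bibitem[Zi]{Zi} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002).
\end{thebibliography}
\end{document}
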